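# Steady state or exponential growth of passive vector fields in the Kraichnan model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the steady state existence problem for the pair correlation function of a Kraichnan advected passive vector. The solution covers every stretching parameter, every dimension $d\ge2$, every roughness $0<\xi<2$ and arbitrary anisotropy. If an explicit convex function is nonpositive somewhere, the correlation converges to a steady state. Otherwise every nonzero correlation grows exponentially, and we find the asymptotics of the rate at threshold. For the linearized Navier–Stokes equations we prove that there is never a steady state in $d=2$, that there is exactly one transition for $3\le d\le8$, and that there is always a steady state for $d\ge9$.

## I. Introduction

Let $\mathbf u$ be a divergence free field obeying

$$
\partial_t\mathbf u-\nu\Delta\mathbf u+\mathbf v\cdot\nabla\mathbf u-a\,\mathbf u\cdot\nabla\mathbf v+\nabla \mathcal P=\mathbf f . \tag{1}
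$$

Here $\nu>0$, $\mathbf v$ is the incompressible Kraichnan velocity [2], and $\mathbf f$ is an independent homogeneous forcing, white in time. This family was introduced in [3]. The values $a=1,0,-1$ give the magnetohydrodynamic (MHD) model, the linear pressure model and the linearized Navier–Stokes (LNS) equations. We ask when the pair correlation of $\mathbf u$ reaches a steady state.

For $a=1$ the problem is local and reduces to a Schrödinger equation, which gives the dynamo threshold [4–7]. For $a=0$ there is no instability [8]. For other $a$ the pressure makes the problem nonlocal. Steady scaling exponents were studied in [3, 9, 10], and they can collide and become complex as $\xi$ increases.

Arponen [1] argued, by analogy with the node theorem, that this collision marks the loss of the LNS steady state. He located it numerically, at $\xi\approx0.345$ for $d=3$, and saw no collision for $d\ge9$. His Mellin transform method is inconclusive once poles enter a strip of analyticity. This happens for $\xi\gtrsim0.28$ in $d=2$ and $\xi\gtrsim1.08$ in $d=3$, so he left open whether the steady state returns at larger $\xi$. The question is a real one: for $d=3$ and $a\approx-0.6$, the exponents were found in [3] to become real again near $\xi=2$.

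The closest rigorous work we know is by Bagnara, Grotto and Maurelli [11]. They prove well-posedness and regularization for $a=1$ in a subcritical range of parameters, and do not prove growth.

The present paper establishes three results.

* Theorem 1 is a necessary and sufficient condition for a steady state, for all $a,d,\xi$, including the critical case.
* Theorem 2 gives the growth rate near any threshold.
* Theorem 3 determines the LNS phase diagram without numerical input, and excludes a return of the steady state.

The method replaces oscillation theory by positivity in Fourier space. Power law Fourier weights were used for Kraichnan models in [11, 12]. Deciding between two regimes by the minimum of a convex exponent is an idea from growth-fragmentation theory [13, 14]. Truncated cosines are classical subsolutions in the theory of spreading speeds [15].

## II. The model

The velocity has spectrum $D|q|^{-d-\xi}P_q$, where $P_q$ projects onto $q^\perp$. We write $\alpha=\xi/2$ and $b=1-a$. The letter $K$ denotes constants that may change from line to line.

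A velocity mode with wave vector $q=k-p$ and polarization $e\perp q$ sends $\hat{\mathbf u}(p)$ to wave vector $k$ through the matrix $-iA_{kp}(e)$, where

$$
A_{kp}(e)=P_k\big[(e\cdot k)\mathbb 1-a\,e\,k^{T}\big]P_p . \tag{2}
$$

Let $C_t(dk)$ and $F(dk)$ be the Fourier transforms of the pair correlations of $\mathbf u$ and $\mathbf f$. They are positive semidefinite matrix measures on $\mathbb R^d\setminus\{0\}$, transverse to $k$.

A *test field* is a smooth Hermitian field $W=P_kWP_k$ with compact support in $\mathbb R^d\setminus\{0\}$. Put $\langle W,C\rangle=\int\operatorname{tr}(W\,dC)$. Itô's formula gives the pair correlation equation

$$
\frac{d}{dt}\langle W,C_t\rangle=\langle\mathcal LW,C_t\rangle+\langle W,F\rangle,\qquad \mathcal L=|p|^{2-\xi}\mathcal A-2\nu|p|^2, \tag{3}
$$

$$
\mathcal AW(p)=D|p|^{\xi-2}\,\mathrm{pv}\!\int\frac{d^dk}{|k-p|^{d+\xi}}\sum_e\Big[A_{kp}^TW(k)A_{kp}-\frac{\operatorname{tr}(A_{pk}A_{kp})}{d-1}W(p)\Big]. \tag{4}
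$$

The sum runs over an orthonormal basis of $q^\perp$, and the principal value is taken over spheres centered at $p$. The second term is the Stratonovich correction, which is scalar on $p^\perp$ by isotropy. As in [1], the infrared cutoff has been removed, and (3) is our starting point.

Restricting the integral to $|k-p|>\eta|p|$ gives an operator $\mathcal A_\eta=\mathcal K_\eta-\mu_\eta$. Here $\mu_\eta$ is a constant and $\mathcal K_\eta$ *preserves positive semidefiniteness*. Both $\mathcal A$ and $\mathcal A_\eta$ commute with rotations and dilations.

Define

$$
I=(-d-2,\ \xi-2),\qquad \|W\|_s=\sup|k|^{-s}|W|,\qquad \|W\|_{s,2}=\sum_{j\le2}\big\||k|^j\nabla^jW\big\|_s .
$$

For $s\in I$,

$$
\|\mathcal AW\|_s\le K\|W\|_{s,2},\qquad\|(\mathcal A-\mathcal A_\eta)W\|_s\le K\eta^{2-\xi}\|W\|_{s,2}. \tag{5}
$$

To see this, note that the sum in (4) is the even tensor $P_q$ contracted with a function of $k$ that is smooth near $p$ and vanishes at $p$. Its linear part therefore cancels in the principal value. The bound $|A_{kp}|\le K|k|$ makes the first term integrable at $k=0$ and $k=\infty$. By (6) below, the second term is odd in $q$ up to a bounded remainder.

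We write $m_s=\int|k|^s\operatorname{tr}dC$, and call $\mathcal E=m_0$ the energy. A measure $C\ge0$ is *admissible* if $m_s<\infty$ for $-d-2<s\le0$. For example, every finite $C\ge0$ supported away from the origin is admissible.

Appendix A shows that (3) has a unique solution

$$
C_t=S_tC_0+\int_0^tS_\tau F\,d\tau ,
$$

where the semigroup $S_t$ preserves positivity.

### Isotropic sector

We identify a radial weight $U(|k|)$ with the field $UP_k$. By symmetry $\mathcal A$ maps radial weights to radial weights, and $\mathcal A|k|^s=\Lambda(s)|k|^s$ for $s\in I$. We now compute $\Lambda$.

Take $|p|=1$ and $|k|=r$, let $\theta$ be the angle between them, and put $\varsigma=r\sin\theta$. Let $e_0,\hat k^\perp,\hat p^\perp$ be the consistently oriented unit normals to $q,k,p$ in their common plane. Let $e_1,\dots,e_{d-2}$ be orthonormal and normal to that plane. The nonzero entries of (2) are

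$$
A_{kp}(e_0)\hat p^\perp=-\frac{\varsigma}{|q|}(ar+b\cos\theta)\hat k^\perp,\qquad A_{kp}(e_0)e_j=-\frac{\varsigma}{|q|}e_j,\qquad A_{kp}(e_j)\hat p^\perp=-a\varsigma e_j .
$$

Exchanging $k$ and $p$ gives $A_{pk}$. Hence $\sum_e\operatorname{tr}A_{kp}^TA_{kp}=\varsigma^2T/|q|^2$ and $\sum_e\operatorname{tr}A_{pk}A_{kp}=\varsigma^2R/|q|^2$, where

$$
\begin{aligned}
T&=(ar+b\cos\theta)^2+(d-2)(1+a^2|q|^2),\\
R&=(ar+b\cos\theta)(a/r+b\cos\theta)+d-2 .
\end{aligned}\tag{6}
$$

The factor $\varsigma^2$ turns $d^dk$ into the volume element in dimension $n=d+2$. Moreover $T=R$ at $k=p$. So $\Lambda$ is an $n$-dimensional fractional Laplacian. We choose $D$, which only fixes the unit of time, so that

$$
\Lambda(s)=-2^{-\xi}(-\Delta_n)^{\alpha}\,[\,Tr^s-R\,]\big|_{r=1,\theta=0}.
$$

For a spherical harmonic $Y_\ell$ and $-n<\sigma<\xi$, the Fourier transform formula for homogeneous functions [16, Ch. IV] gives

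$$
2^{-\xi}(-\Delta_n)^\alpha r^\sigma Y_\ell=\phi_\ell(\sigma)r^{\sigma-\xi}Y_\ell,\qquad
\phi_\ell(\sigma)=\frac{\Gamma(\frac{\ell-\sigma}2+\alpha)\,\Gamma(\frac{n+\ell+\sigma}2)}{\Gamma(\frac{\ell-\sigma}2)\,\Gamma(\frac{n+\ell+\sigma}2-\alpha)} .
$$

Introduce

$$
\beta=-\frac s2,\qquad\chi=\frac d2+1-\beta,\qquad w=\beta-1+\alpha,\qquad G=\frac{\Gamma(w)\Gamma(\chi)}{\Gamma(\beta+1)\Gamma(\chi+1-\alpha)} .
$$

Then $s\in I$ means $w>0$ and $\chi>0$.

Write $\cos^2\theta=\frac1n+(1-\frac1n)Y_2$. The four monomials $r^{s+2}$, $r^{s+1}\cos\theta$, $r^s$, $r^s\cos^2\theta$ in $Tr^s$ contribute $G$ times, respectively,

$$
\beta(\beta-1)\chi,\qquad w\beta\chi,\qquad w\beta(\chi-\alpha),\qquad w\big[\beta\chi+\alpha(\chi-\tfrac12)\big].
$$

The constant and linear terms of $R$ drop out, and the rest of $R$ gives $L=ab\,\phi_1(-1)+b^2(1-\frac1n)\phi_2(0)$. Collecting terms,

$$
\Lambda(s)=L-GN,\qquad L=\frac{b\,[d+1+a(1-\xi)]}{2}\,\frac{\Gamma(1+\alpha)\Gamma(\frac d2+1)}{\Gamma(\frac d2+2-\alpha)}, \tag{7}
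$$

$$
N=(d-1)\beta\chi w-\alpha\big[(d-1)a^2\beta\chi+(d-2)(1+a^2)\beta w-b^2(\chi-\tfrac12)w\big]. \tag{8}
$$

The function itself is known: in the notation of [1], $4\Lambda(s)=\Lambda^a_\xi(s+2-\xi)$. What we need is the positive kernel behind it.

Put $z=\log|k|$. For $h$ with two bounded derivatives,

$$
\mathcal A(e^{sz}h)=e^{sz}\big[\Lambda(s)h+\Lambda'(s)h'+\mathcal B_sh\big], \tag{9}
$$

$$
\mathcal B_sh(z)=\int\big[h(z+y)-h(z)-yh'(z)\big]e^{sy}\,\Pi(y)\,dy .
$$

Here $\Pi(y)$ is a positive multiple of $r^n\int_0^\pi T\sin^d\theta\,|q|^{-n-\xi}d\theta$ at $r=e^y$. For $\mathcal A_\eta$ the corresponding formula is a rearrangement of terms, and (9) follows as $\eta\to0$.

The kernel $\Pi$ is strictly positive. It is $O(|y|^{-1-\xi})$ near $0$, $O(e^{(2-\xi)y})$ at $+\infty$, and $O(e^{(d+2)y})$ at $-\infty$. In particular

$$
\Lambda''(s)=\int y^2e^{sy}\,\Pi(y)\,dy>0 .
$$

The two tail bounds are sharp unless $a=0$ or $(d,a)=(2,1)$. Outside these cases, therefore, $\Lambda\to+\infty$ at both ends of $I$. In the two exceptional cases, (7) gives $\Lambda(\xi-d-2)=0$ and $\Lambda(-2)=0$, respectively. Thus exactly one of the following holds:

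* **(S)** $\Lambda(s)\le0$ for some $s\in I$.
* **(U)** $\Lambda$ has a positive minimum $\Lambda_*$ at an interior point $s_*$ of $I$.

## III. The method

Radial weights see only the isotropic part of $C_t$, so they obey closed equations whatever the anisotropy. The following facts are proved in Appendix B.

**Lemma 1.** *Let $C_0$ be admissible and $F=0$. For $\lambda\ge0$, let $\mathcal J_\lambda$ be the interval of those $j$ for which $\int_0^\infty e^{-\lambda t}m_j\,dt<\infty$.*

*(a) Equation (3) holds for every radial weight with $\|U\|_{s,2}<\infty$ for some $s\in I$. In particular*

$$
\dot m_s=\Lambda(s)\,m_{s+2-\xi}-2\nu\,m_{s+2},\qquad s\in I. \tag{10}
$$

*(b) $\mathcal E(t+\tau)\le K\mathcal E(t)$ for $0\le\tau\le1$.*

*(c) If $\mathcal J_\lambda$ meets $(-d-\xi,0)$, then $0\in\mathcal J_\lambda$ and $e^{-\lambda t}\mathcal E(t)\to0$.*

**Theorem 1.** *Let $a\in\mathbb R$, $d\ge2$, $0<\xi<2$ and $\nu>0$, and let $C_0,F$ be admissible.*

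*(i) In case (S), $C_t$ converges in total variation to $C_\infty=\int_0^\infty S_tF\,dt$. This is a steady state of finite energy, independent of $C_0$.*

*(ii) In case (U), there is no nonzero positive semidefinite steady state of finite energy. Unless $C_0=F=0$,*

$$
c_-\nu^{1-2/\xi}\le\liminf_{t\to\infty}\frac{\log\mathcal E(t)}t\le\limsup_{t\to\infty}\frac{\log\mathcal E(t)}t\le c_+\nu^{1-2/\xi},
$$

*where $c_\pm>0$ depend only on $a,d,\xi$.*

### Proof of (i)

Consider first an unforced solution, and let $\Lambda(s_0)\le0$. By (10), $m_{s_0}$ is bounded and $s_0+2\in\mathcal J_0$. If $\Lambda(s_0)<0$, then also $s_0+2-\xi\in\mathcal J_0$, and Lemma 1(c) applies.

The remaining case is $\min\Lambda=\Lambda(s_0)=0$. Take $0<\epsilon<\xi$ with $s_0+2\epsilon\in I$, and use the weight

$$
U=\frac{|k|^{s_0+\epsilon}}{1+|k|^\epsilon}=|k|^{s_0+\epsilon}-\frac{|k|^{s_0+2\epsilon}}{1+|k|^\epsilon}.
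$$

By (5),

$$
\mathcal AU\ge\Lambda(s_0+\epsilon)|k|^{s_0+\epsilon}-K|k|^{s_0+2\epsilon},\qquad|\mathcal AU|\le K|k|^{s_0}.
$$

Strict convexity gives $\Lambda(s_0+\epsilon)>0$. Using the first bound for small $k$ and the second elsewhere, we find $c>0$ such that

$$
\mathcal LU\ge c\,|k|^{s_0+\epsilon+2-\xi}-K|k|^{s_0+2}.
$$

Integrate (3) in time. Since $\langle U,C_t\rangle\le m_{s_0}(t)$ is bounded and $s_0+2\in\mathcal J_0$, we get $s_0+\epsilon+2-\xi\in\mathcal J_0$. This exponent lies in $(-d-\xi,0)$, so Lemma 1(c) applies again.

In both cases the energy of an unforced solution is integrable in time and tends to zero. Apply this to $S_tC_0$ and $S_tF$. It follows that $C_\infty$ has finite energy and that $C_t\to C_\infty$.

For a test field $W$, the field $\mathcal LW$ is bounded. We may therefore let $t\to\infty$ in

$$
\langle W,S_tF\rangle-\langle W,F\rangle=\Big\langle\mathcal LW,\int_0^tS_\tau F\,d\tau\Big\rangle .
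$$

The limit says that $C_\infty$ is steady. ∎

### Proof of (ii)

Write $\mathcal B=\mathcal B_{s_*}$ and $\Lambda''=\Lambda''(s_*)$. The drift term in (9) vanishes at $s_*$. If $H$ is smooth with bounded derivatives and $f(z)=H(\varepsilon z)$, Taylor's formula gives

$$
\mathcal Bf=\tfrac12\Lambda''\varepsilon^2H''(\varepsilon z)+O(\varepsilon^3). \tag{11}
$$

*Lower bound.* Fix $0<\delta<1$ and put $X_\delta=\frac\pi2+\arcsin\delta$. Choose $H(X)=\cos X+\delta$ for $|X|\le X_\delta$, and $H<0$ elsewhere. For small $\varepsilon$, (11) yields

$$
\mathcal Bf\ge-\tfrac12\Lambda''\varepsilon^2\,(f-\tfrac\delta2)\qquad\text{wherever }f>0 .
$$

Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[\delta/2,\infty)$. Then $\Theta'(f)(f-\delta/2)\le\Theta(f)$. The function $h=\Theta(f)\ge0$ is smooth and supported in an interval of length $\ell=2X_\delta/\varepsilon$. By convexity of $\Theta$ and positivity of $\Pi$,

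$$
\mathcal Bh\ge\Theta'(f)\,\mathcal Bf\ge-\tfrac12\Lambda''\varepsilon^2h .
$$

Thus any translate of $h$ defines a test field $W=e^{s_*z}h$ with

$$
\mathcal AW\ge\lambda_\varepsilon W,\qquad\lambda_\varepsilon=\Lambda_*-\tfrac12\Lambda''\varepsilon^2 .
$$

Take $\varepsilon$ small enough that $\lambda_\varepsilon>0$. Translate $h$ so that $W$ is supported in $k_1e^{-\ell}\le|k|\le k_1$, where $4\nu k_1^\xi=\lambda_\varepsilon$. Then

$$
\mathcal LW\ge\gamma_-W,\qquad\gamma_-=\frac{\lambda_\varepsilon}2\Big(\frac{\lambda_\varepsilon}{4\nu}\Big)^{2/\xi-1}e^{-(2-\xi)\ell}. \tag{12}
$$

Where $W$ vanishes, only the first term of (4) remains, and it is strictly positive because $\Pi>0$. Hence $\mathcal LW>0$ *everywhere*.

A steady state satisfies $\langle\mathcal LW,C\rangle+\langle W,F\rangle=0$, so it must vanish. For a nonzero solution, $\langle W,C_t\rangle$ is positive when $t>0$, and by (12) it then grows at least like $e^{\gamma_-t}$. Since $W$ is bounded, the energy does too.

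*Upper bound.* It suffices to treat $F=0$. By (10), $m_{s_*}(t)\le Ke^{\gamma_+t}$, where

$$
\gamma_+=\sup_k\big(\Lambda_*|k|^{2-\xi}-2\nu|k|^2\big)=c_+\nu^{1-2/\xi}.
$$

Equation (10) also gives $\dot m_{s_*}+\nu m_{s_*+2}\le Km_{s_*}$. So for every $\lambda>\gamma_+$, the interval $\mathcal J_\lambda$ contains $s_*$ and $s_*+2$. It therefore contains $s_*+2-\xi$, and Lemma 1(c) completes the proof. ∎

The instability survives cutoffs. Restrict the velocity spectrum to $q_0<|q|<q_1$. As $q_0\to0$ and $q_1\to\infty$, the modified $\mathcal LW$ converges uniformly on the support of $W$, and it is nonnegative off that support. So (12) holds with $\gamma_-/2$ for every sufficiently wide band.

### Growth rate at threshold

**Theorem 2.** *Fix $d$ and $\nu$. Let $(a,\xi)$ tend, within region (U), to a point with $0<\xi<2$ at which $\min\Lambda=0$. Put $\omega=\sqrt{2\Lambda_*/\Lambda''(s_*)}$. Then the lower and upper growth rates of $\mathcal E$ both satisfy*

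$$
\log\gamma=-(2-\xi)\,\frac{\pi}{\omega}\,\big(1+o(1)\big),
$$

*uniformly over nonzero admissible data.*

*Proof.* The limiting minimum is interior and nondegenerate. Hence $s_*$ converges, $\omega\to0$, and the error in (11) is uniform.

For the lower bound take $\varepsilon=(1-\delta)\omega$ in (12). Then $\delta\Lambda_*\le\lambda_\varepsilon\le\Lambda_*$, and

$$
\log\gamma_-=-(2-\xi)\frac{2X_\delta}{(1-\delta)\omega}+O(|\log\omega|).
$$

For the upper bound take $\varepsilon=(1+\delta)\omega$. Choose $H$ bounded above and below by positive constants, with $H(X)=\cos X$ for $|X|\le\frac\pi2-\delta$. Let $U=e^{s_*z}H(\varepsilon(z-z_0))$. Choose $z_0$ so that the cosine region is $k_1e^{-\ell}\le|k|\le k_1$, where now $2\nu k_1^\xi=1$ and $\ell=(\pi-2\delta)/\varepsilon$.

In the cosine region, (11) gives

$$
e^{-s_*z}\mathcal AU=-(2\delta+\delta^2)\Lambda_*H+O(\omega^3)\le0 .
$$

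Elsewhere $\mathcal AU=O(\omega^2)U\le U$. For $|k|\ge k_1$ the viscous term dominates this bound. Therefore

$$
\mathcal LU\le(k_1e^{-\ell})^{2-\xi}\,U\qquad\text{everywhere}.
$$

Since $U$ is comparable to $|k|^{s_*}$, the upper bound in Theorem 1(ii) holds with $\gamma_+=(k_1e^{-\ell})^{2-\xi}$. Let $\omega\to0$, and then $\delta\to0$. ∎

For $a=1$ this agrees with the Bessel function description of the dynamo in [7].

## IV. Isotropic sector of LNS

**Theorem 3.** *Let $a=-1$.*

*(i) For $d=2$, (U) holds for all $0<\xi<2$.*

*(ii) For $3\le d\le8$ there is $\xi_c(d)\in(0,2)$ such that (S) holds for $\xi\le\xi_c$ and (U) holds for $\xi>\xi_c$. As $\xi\downarrow\xi_c$, the growth rate obeys $\log\gamma\sim-c_d(\xi-\xi_c)^{-1/2}$ with $c_d>0$. Moreover $\frac15<\xi_c(3)<\frac25$.*

*(iii) For $d\ge9$, (S) holds for all $0<\xi<2$.*

For $a=-1$ we have $L>0$ and $\Lambda=L(1-Q)$, where $Q=\Phi M$ and

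$$
\Phi=\frac{g(\beta+\alpha)\,g(\chi)}L,\qquad g(x)=\frac{\Gamma(x)}{\Gamma(x+1-\alpha)}, \tag{13}
$$

$$
M=\frac Nw=(d-1)\beta\chi\,\frac{\beta-1}w+2\alpha(d+1-d\beta). \tag{14}
$$

Condition (S) says that $Q\ge1$ for some $\beta\in(1-\alpha,\frac d2+1)$.

By the Beta integral, $g$ is decreasing and log-convex. Hence $\Phi$ is log-convex in $\beta$. Its values at $\beta=1$ and, for $d\ge3$, at $\beta=2$ are

$$
\Phi_1=\frac{d+2-\xi}{d(d+\xi)},\qquad\Phi_2=\Phi_1\,\frac{(1+\alpha)(d-\xi)}{2(d-2)} .
$$

Both $\Phi_1$ and $\Phi_2/\Phi_1$ decrease with $d$. Evaluating at $d=3$, we get for all $d\ge3$

$$
\Phi_1\le\tfrac59,\qquad\xi\Phi_1\le\tfrac5{12},\qquad\Phi_2\le\tfrac{25}{16}\Phi_1 . \tag{15}
$$

The middle bound is the inequality $4\xi^2-15\xi+15\ge0$.

Below, $\psi=\Gamma'/\Gamma$. We use repeatedly that $\psi$ is concave, so that its increments decrease.

**Step 1: $d\ge9$.** At $\beta=2$ the Gamma functions cancel:

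$$
Q\big|_{\beta=2}=\frac{(d-1)(d-\xi)(d+2-\xi)(d-2-\xi-\xi^2/2)}{2d(d-2)(d+\xi)} . \tag{16}
$$

For $d\ge9$ this decreases in $\xi$ to the value $(d-1)(d-6)/(2d+4)>1$. This proves (iii).

**Step 2: $Q<1$ whenever $\beta\le1$.** Put $y=1-\beta\in[0,\alpha)$. Then $w\le\alpha\beta$, so

$$
M\le2\alpha(1+dy)-(d-1)\big(\tfrac d2+y\big)\,y/\alpha .
$$

For $d=2$ this gives

$$
M\le2\alpha+4\alpha y-y(1+y)=2\alpha(1+\alpha)-2(\alpha-y)^2-y(1-y).
$$

The log-convex function $\Phi$ takes equal values at $y=0$ and $y=\alpha$. Hence $\Phi\le\Phi_1=(2-\alpha)/(2+2\alpha)$, and $Q\le\alpha(2-\alpha)<1$.

For $d\ge3$, use $1/\alpha\ge\alpha$ to get $M\le\alpha[2+y(3-2y)]\le\frac{25}{16}\xi$. Since $g$ decreases,

$$
\frac{\Phi}{\Phi_1}\le\frac{g(1)}{g(1+\alpha)}=\frac1{\Gamma(2-\alpha)\Gamma(1+\alpha)}\le\frac1{\Gamma(3/2)^2}=\frac4\pi .
$$

By (15), $Q\le125/(48\pi)<1$.

**Step 3: $d=2$.** From now on $\beta=1+\epsilon>1$. At fixed $\beta$,

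$$
\begin{aligned}
\partial_\alpha\log[(d+\xi)\Phi]&=\psi(\beta+\alpha)-\psi(1+\alpha)-\psi(\tfrac d2+2-\alpha)+\psi(\chi+1-\alpha)\\
&\le\psi(\beta)-\psi(1)-\psi(\tfrac d2+2)+\psi(\chi+1).
\end{aligned}\tag{17}
$$

The last expression is at most $2\psi(\frac d4+1)-\psi(1)-\psi(\frac d2+2)$. This equals $\frac52-4\log2<0$ for $d=2$, and $\pi-\frac25-4\log2<0$ for $d=3$. Comparing with $\alpha=0$,

$$
\Phi\le\frac{d+2}{2\beta\chi(d+\xi)}\qquad(d=2,3). \tag{18}
$$

For $d=2$ we have $\beta\chi=1-\epsilon^2$. Wherever $M\ge0$, therefore,

$$
(1+\alpha)Q\le\frac{\epsilon}{\epsilon+\alpha}+\frac{2\alpha(1-2\epsilon)}{1-\epsilon^2}\le1-\frac\alpha{\epsilon+\alpha}+\frac{2\alpha}{1+\epsilon}<1+\alpha .
$$

Together with Step 2, this proves (i).

**Step 4: if $3\le d\le8$, $\beta>1$ and $Q\ge1$, then $\partial_\alpha Q<0$.**

Suppose first that $\epsilon<1/d$. We have $\psi(\beta)-\psi(1)\le\pi^2\epsilon/6$ and $\psi(\frac d2+2)-\psi(\chi+1)\ge1/(\chi+1)$. So (17) gives

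$$
\partial_\alpha\log\Phi\le\frac{\pi^2}{6d}-\frac4{d+2}<0 .
$$

It remains to show that $\partial_\alpha M\le0$. Let $M_1$ be the first term of (14), so that $\partial_\alpha M=2(1-d\epsilon)-M_1/w$. If this were positive, we would have $M<2(1-d\epsilon)(\xi+\epsilon)$. Log-convexity and (15) give $\Phi\le2^\epsilon\Phi_1\le(1+\epsilon)\Phi_1$. Hence

$$
Q<2(1-2\epsilon)(\xi+\epsilon)\Phi_1\le\big(2\xi+\tfrac14\big)\Phi_1\le\tfrac{35}{36},
$$

which contradicts $Q\ge1$.

Now let $\epsilon\ge1/d$. Then $N=(d-1)\beta\chi(\beta-1)-2\alpha w(d\beta-d-1)$ is positive, and

$$
\partial_\alpha N=-2(w+\alpha)(d\beta-d-1)\le0 .
$$

Also

$$
\partial_\alpha\log Q=\psi(w)-\psi(1+\alpha)-\big[\psi(\beta+\chi+1-\alpha)-\psi(\chi+1-\alpha)\big]-\frac2{d+\xi}+\frac{\partial_\alpha N}N .
$$

For $\beta\le2$ we have $w\le1+\alpha$, so this is negative.

For $\beta>2$ we have $d\beta-d-1\ge(d-1)(\beta-1)$. Hence

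$$
-\frac{\partial_\alpha N}N\ge\frac{2(\beta-1)}{\beta\chi}\ge\frac1\chi=\psi(\chi+1)-\psi(\chi).
$$

Since $d\le8$, we have $\chi\le5-\beta$. Therefore

$$
\begin{aligned}
\partial_\alpha\log Q&<\psi(\beta-1)-\psi(1)-\big[\psi(\beta+\chi+1)-\psi(\chi)\big]\\
&\le\psi(\beta-1)+\psi(5-\beta)-\psi(1)-\psi(6)\\
&\le2\psi(2)-\psi(1)-\psi(6)=2-\tfrac{137}{60}<0 .
\end{aligned}
$$

**Step 5: the threshold.** By Steps 2 and 4, if (S) holds at some $\xi$, then it holds at every smaller $\xi$. It does hold for small $\xi$, because (16) tends to $(d-1)(d+2)/(2d)>1$.

Suppose that (S) held for all $\xi<2$. Take $\alpha\to1$ along points with $\beta>1$ and $Q\ge1$. Since $N>0$ at these points, $\chi$ stays away from $0$. In the limit $\Phi=1/(d+2)$, so some $\beta$ satisfies

$$
0\le M-(d+2)=-(d-1)\beta^2+\tfrac12(d^2-d-4)\beta-\tfrac12(d^2-d-2).
$$

The discriminant is $\frac d4(d^3-10d^2+9d+16)$, which is negative for $3\le d\le8$. This is a contradiction.

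Condition (U) is open in $\xi$, and a negative value of $\Lambda$ persists under small changes of $\xi$. So the stable set is an interval $(0,\xi_c]$ with $\xi_c<2$, and $\min\Lambda=0$ at $\xi_c$. At the minimizer, Step 4 gives $\partial_\xi\Lambda>0$. Thus $\Lambda_*$ vanishes linearly at $\xi_c$, and Theorem 2 gives the stated growth law.

**Step 6: $d=3$.** At $\xi=\frac15$, the expression (16) equals $1.092>1$.

At $\xi=\frac25$ and $\beta>1$, (18) gives $Q\le\frac{25}{34}B$ wherever $M\ge0$, with

$$
B=\frac{10\epsilon}{5\epsilon+1}+\frac{2(1-3\epsilon)}{5\beta\chi},\qquad\beta\chi=(1+\epsilon)\big(\tfrac32-\epsilon\big).
$$

For $\epsilon\le\frac13$ we have $\beta\chi\ge\frac32$. The resulting upper bound on $B$ increases with $\epsilon$, so $B\le\frac54$. For $\epsilon\ge\frac13$ we have $\beta\chi<\frac85$. With $x=5\epsilon+1$,

$$
B\le\frac{12}5-\frac2x-\frac{3x}{20}\le\frac{12}5-2\sqrt{\frac3{10}}<\frac{34}{25}.
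$$

Hence $Q<1$ for all $\beta$. This completes the proof of Theorem 3. ∎

## V. Anisotropic sectors

Theorem 1 makes no symmetry assumption, and it also controls each angular sector separately. A component of given angular momentum, of either parity, is a Hermitian measure $C$ that need not be positive. It satisfies

$$
-|C|P_k\le C\le|C|P_k ,
$$

where $|C|$ is its total variation measure. The semigroup $S_t$ preserves these inequalities.

Suppose $|C|P_k$ is admissible. In case (S) the component then decays. In case (U) it grows no faster than the upper bound of Theorem 1.

We do not determine the thresholds of the individual anisotropic sectors, which were estimated in [1]. They cannot affect the existence problem, because every nonzero correlation function has a nonzero isotropic part.

## VI. Conclusion

For every model in the family (1), admissible data lead to a steady pair correlation if and only if the function (7) is nonpositive somewhere on $I$. The critical case is stable. Beyond it, the energy grows at a rate of order $\nu^{1-2/\xi}$, which vanishes at threshold with an essential singularity.

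For LNS the steady state never returns once it is lost. The collision computed numerically in [1], at $\xi\approx0.345$ for $d=3$, is therefore the only transition. In particular, for $d=2$ and $d=3$ the model is unstable at both values commonly associated with Kolmogorov scaling, $\xi=2/3$ and $\xi=4/3$.

These results concern second moments. Higher moments and almost sure growth are not addressed.

## Appendix A: The evolution problem

Fix $\sigma\in(-2,\xi-2)$, and let $\mathcal X$ be the closure of the test fields in $\|\cdot\|_\sigma$. Its dual $\mathcal X^*$ consists of the transverse Hermitian measures with $\int|k|^\sigma d|C|<\infty$. Put

$$
\kappa_s=\sup_k\big(\Lambda(s)|k|^{2-\xi}-2\nu|k|^2\big).
$$

**Proposition A.** *For $C_0,F\in\mathcal X^*$, equation (3) has exactly one solution that is weak-\* continuous and locally bounded in $\mathcal X^*$. The semigroup $S_t$ preserves positivity. For $F=0$ and $C_0\ge0$, we have $m_s(t)\le e^{\kappa_st}m_s(0)$ for all $s\in I$.*

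*Proof.*

*Maximum principle.* Let $W$ be smooth, with $\|W\|_{s,2}<\infty$ and $|k|^{-s}W\to0$ at $0$ and $\infty$. For $\lambda>\kappa_s$ and $c\ge0$, we claim that

$$
(\lambda-\mathcal L)W\le c|k|^sP_k\quad\Longrightarrow\quad W\le\frac{c}{\lambda-\kappa_s}|k|^sP_k . \tag{A1}
$$

Suppose the largest eigenvalue of $|k|^{-s}W$ has a positive maximum $c'$, attained at $p$ with unit eigenvector $\zeta$. Then $U=c'|k|^sP_k-W\ge0$ and $\zeta^*U(p)\zeta=0$. By (4), $\zeta^*\mathcal LU(p)\zeta\ge0$. This gives $(\lambda-\kappa_s)c'\le c$, as claimed.

*Resolvent.* Let $\Psi$ be a test field. Let $I_0\subset I$ be a compact interval whose interior contains $[\sigma-2,\sigma]$. The equation $(\lambda-\mathcal L)W=\Psi$ is equivalent to

$$
(V-\mathcal A)W=\tilde\Psi,\qquad V=\lambda|k|^{\xi-2}+2\nu|k|^\xi,\qquad\tilde\Psi=|k|^{\xi-2}\Psi .
$$

Write $\mathcal A_\eta|k|^s=\Lambda_\eta(s)|k|^s$. For large $\lambda$ and all small $\eta$, we have $\mu_\eta>0$ and $V\ge1+2|\Lambda_\eta(s)|$ for $s\in I_0$.

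Positivity gives $\|\mathcal K_\eta W\|_s\le(\mu_\eta+\Lambda_\eta(s))\|W\|_s$. Hence the map

$$
W\mapsto(\mathcal K_\eta W+\tilde\Psi)/(V+\mu_\eta)
$$

is a contraction, and it preserves the ball of radius $2\|\tilde\Psi/V\|_s$. Its fixed point satisfies

$$
(V-\mathcal A_\eta)W_\eta=\tilde\Psi,\qquad\|W_\eta\|_s\le2\|\tilde\Psi/V\|_s\quad(s\in I_0). \tag{A2}
$$

Under rotations and dilations $\mathcal K_\eta$ is unchanged, while $V$ and $\tilde\Psi$ vary smoothly. So $W_\eta$ is smooth along this group, which acts transitively on $\mathbb R^d\setminus\{0\}$. For a generator $X$ of the group,

$$
(V-\mathcal A_\eta)XW_\eta=X\tilde\Psi-(XV)W_\eta .
$$

Every derivative of $V$ along generators is bounded by a multiple of $V$. Applying the estimate in (A2) inductively, we bound $\||k|^j\nabla^jW_\eta\|_s$ for all $j$ and all $s\in I_0$, uniformly in $\eta$.

By the Arzelà–Ascoli theorem and (5), a subsequence converges to a smooth solution of $(\lambda-\mathcal L)W=\Psi$ with the same bounds.

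Take a smooth cutoff function $\varphi$ equal to $1$ near $0$. The test fields $\varphi(z/j)W$ converge to $W$ in $\|\cdot\|_{s,2}$ for $s\in[\sigma-2,\sigma]$. By (5), they converge in the graph norm of $\mathcal L$ on $\mathcal X$.

*Generation.* Applied to $\pm W$, (A1) shows that $\mathcal L-\kappa_\sigma$ is dissipative on test fields. The previous step shows that $\lambda-\mathcal L$ has dense range. By the Lumer–Phillips theorem [17, Ch. II], a densely defined dissipative operator with this property has a closure that generates a contraction semigroup. Thus the closure of $\mathcal L$ generates a semigroup $e^{t\mathcal L}$, and the test fields are a core.

Let $S_t$ be the adjoint semigroup. It solves (3). Uniqueness follows by differentiating $\langle e^{(t-\tau)\mathcal L}W,C_\tau\rangle$ in $\tau$.

Finally, fix $s\in I$ and choose $I_0$ with $s$ in its interior. For large $\lambda$, (A1) shows that the resolvent is positive. It also shows that the resolvent sends fields in $\mathcal X$ between $0$ and $|k|^sP_k$ to fields between $0$ and $(\lambda-\kappa_s)^{-1}|k|^sP_k$. The formula $e^{t\mathcal L}=\lim_j(1-t\mathcal L/j)^{-j}$ then gives positivity of $S_t$ and the moment bound. ∎

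## Appendix B: Proof of Lemma 1

**(a)** Let $\mathcal J$ be the interval of those $j$ for which $m_j$ is locally integrable on $[0,\infty)$. By Proposition A, $\mathcal J\supset I$.

Let $j\in\mathcal J\cap(-d-\xi,0)$, so that $s=j-2+\xi\in I$. Insert the test field $\varphi(z/i)|k|^s$ into (3) and let $i\to\infty$. By (5), the term containing $\mathcal A$ is bounded by $Km_j$. Fatou's lemma, applied to the viscous term, gives $j+\xi\in\mathcal J$.

Iterating, we get $\mathcal J\supset(-d-2,\xi)$. Dominated convergence now removes the cutoff from any radial weight with $\|U\|_{s,2}<\infty$.

**(b)** Let $Z=(1+|k|^2)^{-1}$. We claim that

$$
|\mathcal AZ|\le K(1+|k|^{\xi-2})Z .
$$

For $|k|\ge1$ this is (5) with $s=-2$. For $|k|\le1$, the part of the first term of (4) with $y\ge1$ is at most

$$
K\int_1^\infty\frac{e^{(2-\xi)y}\,dy}{1+|k|^2e^{2y}}\le K|k|^{\xi-2},
$$

and the remaining terms are bounded. This proves the claim.

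Put $Z_\tau=(1+\nu\tau|k|^2)^{-1}$. By scaling, for $0<\tau\le2$,

$$
\mathcal LZ_\tau-\partial_\tau Z_\tau\le\big[K\tau^{\alpha-1}+K|k|^{2-\xi}-\nu|k|^2\big]Z_\tau\le K\tau^{\alpha-1}Z_\tau .
$$

The factor $\tau^{\alpha-1}$ is integrable at $0$. For $0<\epsilon<1$, apply Gronwall's inequality to $\langle Z_{\tau+\epsilon-t'},C_{t+t'}\rangle$ on $0\le t'\le\tau\le1$. This gives

$$
\langle Z_\epsilon,C_{t+\tau}\rangle\le K\mathcal E(t),
$$

with $K$ independent of $\epsilon$. Let $\epsilon\to0$.

**(c)** Let $j\in\mathcal J_\lambda\cap(-d-\xi,0)$ and $s=j-2+\xi$. Integrating (10) against $e^{-\lambda t}$ gives

$$
2\nu\int_0^\infty e^{-\lambda t}m_{j+\xi}\,dt\le m_s(0)+|\Lambda(s)|\int_0^\infty e^{-\lambda t}m_j\,dt .
$$

So $j+\xi\in\mathcal J_\lambda$. After finitely many such steps we reach a nonnegative exponent, and hence $0\in\mathcal J_\lambda$. By (b), $\mathcal E(t)\le K\int_{t-1}^t\mathcal E$. Therefore $e^{-\lambda t}\mathcal E(t)\to0$. ∎
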